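\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conj}[theorem]{Conjecture}
\newenvironment{subproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\win}{in}
\DeclareMathOperator{\wout}{out}

\title{On Borodin-Kostochka conjecture for correspondence coloring:\\ maximum degree 50 suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Borodin-Kostochka conjecture asserts that $\chi(G)\le\max(\omega(G),\Delta(G)-1)$ whenever $\Delta(G)\ge 9$. We prove this inequality for all graphs with $\Delta(G)\ge 50$, even with the correspondence chromatic number in place of the chromatic number. For list and correspondence coloring, the best previous threshold was $3\cdot 10^9$, due to Dvo\v{r}\'ak, Kang and Mik\v{s}an\'ik (2026). The result is also new for ordinary coloring, where the best previous threshold was $750$, due to Chen (2026).
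\end{abstract}

\section{Introduction}

\emph{How many colors do we save by forbidding a large clique?}
The greedy algorithm colors a graph of maximum degree $\Delta$ with $\Delta+1$ colors, and Brooks~\cite{Bro41} showed that for $\Delta\ge 3$, only a clique of size $\Delta+1$ can force all of them to be used.\footnote{As usual, $\delta$, $\Delta$, $\omega$, and $\chi$ stand for minimum degree, maximum degree, clique number, and chromatic number. All graphs are finite and simple.}
Vizing~\cite{Viz68} proposed to study what happens when smaller cliques are forbidden. Already the next step is open.

\begin{conj}[Borodin and Kostochka~\cite{BK77}]\label{conj:bk}
If $\Delta(G)\ge 9$ and $\omega(G)<\Delta(G)$, then $\chi(G)<\Delta(G)$.
\end{conj}

\noindent
The strong product $C_5\boxtimes K_3$ shows that $9$ cannot be replaced by $8$. Reed~\cite{Ree99} proved the conjecture for $\Delta(G)\ge 10^{14}$. Liu, Sun, Wang, and Zeng~\cite{LSWZ26} lowered the threshold to $5.3\cdot 10^6$, and a computer-assisted analysis then gave the following.

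\begin{theorem}[Chen~\cite{Che26}]\label{thm:chen}
If $\Delta(G)\ge 750$ and $\omega(G)<\Delta(G)$, then $\chi(G)<\Delta(G)$.
\end{theorem}

The conjecture has also been studied for stronger coloring parameters. Choi, Kierstead, and Rabern~\cite{CKR23} proved it for the list chromatic number $\chi_\ell$ when $\Delta(G)\ge 10^{20}$. We work with correspondence coloring, introduced by Dvo\v{r}\'ak and Postle~\cite{DP18}. A \emph{correspondence assignment} $(L,\Pi)$ for a graph $G$ consists of
\begin{itemize}
\item a list $L(v)$ of colors for each vertex $v$, and
\item a matching $\Pi(uv)$ between $\{u\}\times L(u)$ and $\{v\}\times L(v)$ for each edge $uv$.
\end{itemize}
Matched colors \emph{block} each other. An \emph{$(L,\Pi)$-coloring} picks a color from each list so that no picked color blocks another. The \emph{correspondence chromatic number} $\chi_{DP}(G)$ is the least $k$ such that a coloring exists for every assignment with lists of size $k$. We have $\chi(G)\le\chi_\ell(G)\le\chi_{DP}(G)$.

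\begin{theorem}[Dvo\v{r}\'ak, Kang, and Mik\v{s}an\'ik~\cite{DKM26}]\label{thm:dkm}
If $\Delta(G)\ge 3\cdot 10^9$ and $\omega(G)<\Delta(G)$, then $\chi_{DP}(G)<\Delta(G)$.
\end{theorem}

Our main result strengthens both Theorem~\ref{thm:chen} and Theorem~\ref{thm:dkm}.

\begin{theorem}\label{thm:main}
Let $\Delta\ge 50$ be an integer. Every graph $G$ with $\Delta(G)\le\Delta$ and $\omega(G)\le\Delta-1$ satisfies $\chi_{DP}(G)\le\Delta-1$.
\end{theorem}

Question~5 of~\cite{DKM26} asks for the least $\Delta_0$ such that $\chi$, $\chi_\ell$, and $\chi_{DP}$ agree on all graphs with $\omega(G)+1=\Delta(G)\ge\Delta_0$. Theorem~\ref{thm:main} gives $\Delta_0\le 50$. The exact value of $\Delta_0$ remains open, as does Conjecture~\ref{conj:bk} for $9\le\Delta(G)\le 49$.

Let us outline the proof. With $\Delta-1$ colors, a vertex of degree $\Delta$ can be colored greedily if it has two uncolored neighbors, and each color saved at the vertex can replace one of them. Earlier proofs obtain savings at every sparse vertex and in every large clique at once, by a random partial coloring and the Lov\'asz Local Lemma. We use neither the Local Lemma nor any concentration inequality.

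We begin with reducible configurations, building on two lemmas of~\cite{DKM26}. Next, we show by counting colorings that in a minimal counterexample, every induced subgraph of minimum degree at least $48$ contains a clique of size $28$. This step is in the spirit of the method of Rosenfeld~\cite{Ros20}, as applied to locally sparse graphs by Pirot and Hurley~\cite{PH21} and by Kang and Rosenfeld~\cite{KR25}. Our neighborhoods need not be sparse, and we analyze them by a weighted switching argument.

It follows that the whole graph can be generated from a family of large cliques by repeatedly adding a vertex with three neighbors already present. We color in the reverse order, so savings are needed only in the generating cliques. As in~\cite{Ree99} and later work, it suffices to provide for two vertices of each such clique. We do so without randomness, by coloring a few clique vertices ahead of time. For a minimal generating family, the cliques interact so little that these vertices can be chosen using a Hall-type theorem of Aharoni, Berger, and Meshulam~\cite{ABM05} and a short averaging argument.

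Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:forb} treats reducible configurations. The counting argument is in Section~\ref{sec:prob}. We describe the generating cliques in Section~\ref{sec:decomp} and construct the coloring in Section~\ref{sec:color}.

\section{Definitions and Preliminaries}\label{sec:prelim}

We view cliques as sets of vertices, and write $N(v)$ for the neighborhood of $v$. A graph $H$ is \emph{reducible} if it is non-empty and has a coloring for every correspondence assignment with $|L(v)|\ge\deg_H v-1$ for all $v$. When $H$ has no isolated vertex, it suffices to consider assignments where equality holds.

\subsection{Correspondence coloring}

When coloring a graph step by step from lists of size $\deg v-1$, we use the following bookkeeping. For an uncolored vertex $v$, let $d(v)$ be its number of uncolored neighbors, and let $L(v)$ be its \emph{current} list, from which blocked colors have been removed. If coloring $t$ neighbors of $v$ removes at most $t-e$ colors from $L(v)$, then $v$ may \emph{gain $e$ savings}. We record savings only where we say so, and $s(v)$ denotes the number recorded at $v$. Surplus colors are discarded, so that at all times
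\begin{equation}\label{eq:book}
|L(v)|=d(v)+s(v)-1.
\end{equation}
Thus $v$ can be colored whenever $d(v)+s(v)\ge 2$. We may also add pairs to the matchings at any time, since this only makes coloring harder.

There are two standard ways to gain a saving. The first underlies the weak degeneracy of Bernshteyn and Lee~\cite{BL21}, and both are used in~\cite{DKM26}.

\begin{observation}\label{obs:save}
Let $v$ be an uncolored vertex and let $x$ be an uncolored neighbor of $v$.
\begin{itemize}
\item[(a)] If $|L(x)|>|L(v)|$, then $x$ can be colored so that $v$ gains a saving.
\item[(b)] Let $y$ be another uncolored neighbor of $v$, non-adjacent to $x$. If $X\subseteq L(x)$ and $Y\subseteq L(y)$ are non-empty and $|X|+|Y|>|L(v)|$, then $x$ and $y$ can be colored from $X$ and $Y$ so that $v$ gains a saving.
\end{itemize}
\end{observation}
\begin{proof}
In (a), some color of $x$ blocks nothing in $L(v)$. In (b), either a color in $X$ or $Y$ blocks nothing in $L(v)$, or a color in $X$ and a color in $Y$ block the same color.
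\end{proof}

\subsection{Disjoint representatives}

The \emph{fractional width} $w^*(\FF)$ of a hypergraph $\FF$ is the minimum of $\sum_{F\in\FF}\phi(F)$ over non-negative functions $\phi$ such that $\sum_{F\in\FF}\phi(F)|E\cap F|\ge 1$ for every $E\in\FF$.

\begin{theorem}[Aharoni, Berger, and Meshulam~\cite{ABM05}]\label{thm:abm}
If hypergraphs $\FF_1,\ldots,\FF_m$ satisfy $w^*(\bigcup_{i\in I}\FF_i)>|I|-1$ for every non-empty $I\subseteq\{1,\ldots,m\}$, then there are pairwise disjoint edges $F_1\in\FF_1,\ldots,F_m\in\FF_m$.
\end{theorem}

\begin{corollary}\label{cor:select}
Consider a finite family of disjoint sets of size five or six, called \emph{parts}. Let each element $w$ of a part have a set $R(w)$ of at most two \emph{resources}. Suppose that
\begin{itemize}
\item each resource belongs to at most three elements, and
\item if $w$ lies in a part of size five and $|R(w)|=2$, then each resource of $w$ belongs to at most two elements.
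\end{itemize}
Then we can select one element from each part so that no two selected elements share a resource.
\end{corollary}
\begin{proof}
Give a private resource to each element that has none. Let $Y$ be the union of any $m$ parts, and give each $w\in Y$ the weight $1/5$ or $1/6$ according to the size of its part. Call a resource $r$ \emph{special} if $R(w_r)=\{r\}$ for some $w_r\in Y$, and fix one such $w_r$. If an element has two resources and at least one is special, move all its weight in equal shares to the elements $w_r$ for its special resources $r$. Let $\mu$ be the resulting weights; they sum to $m$. The \emph{load} of $r$ is the sum of $\mu(w)$ over all $w\in Y$ with $r\in R(w)$.

A special resource has load at most $3/5$, and at most $2/5+1/10=1/2$ if it belongs to an element with two special resources. A non-special resource has load at most $\max(3/6,2/5)=1/2$, and at most $\max(2/6,1/5)=1/3$ if one of its elements gave its weight away. Hence, for each $w\in Y$, the loads of the resources of $w$ sum to at most $1$. For $\FF=\{R(w):w\in Y\}$ and any $\phi$ as in the definition of $w^*(\FF)$, we get
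\[
m\le\sum_{w\in Y}\mu(w)\sum_{F\in\FF}\phi(F)|R(w)\cap F|\le\sum_{F\in\FF}\phi(F).
\]
Thus Theorem~\ref{thm:abm} applies.
\end{proof}

\section{Forbidden induced subgraphs}\label{sec:forb}

For the rest of the paper, fix $\Delta\ge 50$ and suppose that $G$ is a counterexample to Theorem~\ref{thm:main} with as few vertices as possible. Fix also a correspondence assignment with lists of size exactly $\Delta-1$ for which $G$ has no coloring.

\begin{observation}\label{obs:min}
We have $\delta(G)\ge\Delta-1$, and no induced subgraph of $G$ is reducible.
\end{observation}
\begin{proof}
Let $H$ be a non-empty induced subgraph. By minimality we can color $G-V(H)$, leaving at least $\Delta-1-\deg_G v+\deg_H v\ge\deg_H v-1$ colors at each $v\in V(H)$. This coloring would extend to $G$ if $H$ were reducible, or if $H$ were a single vertex of degree at most $\Delta-2$ in $G$.
\end{proof}

We use two known families of reducible graphs.

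\begin{lemma}[{\cite[Lemmas 25 and 27]{DKM26}}]\label{lem:dkm}
A graph $H$ is reducible in each of the following cases.
\begin{itemize}
\item[(a)] $\omega(H)\le|V(H)|-2$, and at least six vertices of $H$ are adjacent to all other vertices.
\item[(b)] A vertex $v$ is adjacent to all other vertices, and the graph $B=H-v$ has three disjoint non-edges and satisfies $\delta(B)\ge\frac12(|V(B)|+5)$.
\end{itemize}
\end{lemma}

\subsection{Clique neighborhoods}

The next lemma is a version of \cite[Lemma 32]{DKM26} with the constant $7$ lowered to $3$.

\begin{lemma}\label{lem:two}
Let $A$ be a clique in $G$ of size $n\ge 15$. Let $x,y\notin A$ be distinct vertices with a common neighbor $v\in A$, and suppose that $H=G[A\cup\{x,y\}]$ has clique number $n$. Then $x$ or $y$ has at most three neighbors in $A$.
\end{lemma}
\begin{proof}
Suppose that $x$ and $y$ have $m_x$ and $m_y$ neighbors in $A$, where $4\le m_x\le m_y$. We show that $H$ is reducible, contradicting Observation~\ref{obs:min}. By Lemma~\ref{lem:dkm}(a), we can assume that $x$ and $y$ have at most five common neighbors in $A$. Then $m_x\le(n+5)/2\le n-5$.

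Consider an assignment with lists of size $\deg_H-1$. Let $y'\in A$ be a non-neighbor of $y$, non-adjacent to $x$ if possible. We have $|L(v)|=n$, $|L(y)|\ge 3$, and $|L(y')|\ge n-2$. By Observation~\ref{obs:save}(b), we can color $y$ and $y'$ so that $v$ gains a saving.

If $m_x=4$ and $y'$ is adjacent to $x$, we do this more carefully. In this case every vertex of $A$ is adjacent to $x$ or $y$, so $m_y\ge n-3$ and $|L(y)|\ge n-4$. Also $|L(y')|=n-1$ and $|L(x)|\le 4$, so at least $n-5$ colors of $y'$ block nothing at $x$. As $(n-4)+(n-5)>n$, we can use one of these colors, and then $x$ gains a saving too.

In either case, $x$ now has at least $4-s(x)$ uncolored neighbors in $A$. Set aside two of them, $v$ and $v'$. Color $2-s(x)$ of the others using Observation~\ref{obs:save}(a), so that $x$ has two savings. This is possible because their lists have size at least $n-3$, while $|L(x)|\le m_x\le n-5$. Finally, color the rest of $A\setminus\{v,v'\}$, then $v'$, $v$, and $x$. Each vertex satisfies $d+s\ge 2$ at its turn.
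\end{proof}

\subsection{Vertex neighborhoods}

\begin{lemma}\label{lem:density}
Let $v\in V(G)$ and $B\subseteq N(v)$. If $\omega(G[B])\le 26$, then $B$ contains at least $20(|B|-27)$ non-edges.
\end{lemma}
\begin{proof}
Let $n=|B|$ and $w=\omega(G[B])$. We use induction on $n$ and can assume $n\ge 28$. A subset of $B$ of size $i\ge w+5$ contains three disjoint non-edges. By Lemma~\ref{lem:dkm}(b), some vertex of this subset has at most $(i+4)/2$ neighbors in it, and thus at least $\lceil(i-6)/2\rceil$ non-neighbors in it. If $n\ge 45$, then $B$ has a vertex in at least $20$ non-edges, and we delete it and apply induction. So let $n\le 44$.

If $w\le 13$, then repeated deletion gives at least $\sum_{i=18}^n\lceil(i-6)/2\rceil$ non-edges. For $n=44$, this sum equals $344$ and all its terms are less than $20$. Hence, in general it is at least $344-20(44-n)>20(n-27)$.

If $w\ge 14$, let $Q$ be a clique of size $w$ in $B$. By Lemma~\ref{lem:two} for the clique $Q\cup\{v\}$, all but at most one vertex of $B\setminus Q$ have at most two neighbors in $Q$. This gives at least $(n-w-1)(w-2)$ non-edges. The expression is concave in $w$. Its values at $w=14$ and $w=26$ are $12(n-15)$ and $24(n-27)$, and both are at least $20(n-27)$.
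\end{proof}

\section{Probabilistic analysis}\label{sec:prob}

\begin{theorem}\label{thm:clique}
Every non-empty induced subgraph $H$ of $G$ with $\delta(H)\ge 48$ contains a clique of size $28$.
\end{theorem}
\begin{proof}
Suppose that $\omega(H)\le 27$. We show that $H$ is reducible. Fix an assignment for $H$ with $|L(v)|=\deg_H v-1$ for all $v$; in this proof, the lists do not change. Let $Z(S)$ be the number of colorings of $H[S]$, with $Z(\emptyset)=1$. Choose $S\subseteq V(H)$ maximizing $2^{-|S|}Z(S)$. Then $Z(S)>0$, so it suffices to show that $S=V(H)$. Suppose that $v\in V(H)\setminus S$, and let $\varphi$ be a uniformly random coloring of $H[S]$.

Call a color of $L(v)$ \emph{free} if it is not blocked by $\varphi$, and let $f=f(\varphi)$ be one more than the number of free colors. By the choice of $S$,
\begin{equation}\label{eq:mean}
\E[f]=1+Z(S\cup\{v\})/Z(S)\le 3.
\end{equation}
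A neighbor of $v$ in $S$ is \emph{unique} if it blocks a color at $v$ that no other neighbor blocks. Suppose that $U$ neighbors are unique and $M$ colors of $L(v)$ are blocked more than once. Then $f=\deg_H v-U-M$ and $\deg_H v-U\ge 2M$. Hence,
\begin{equation}\label{eq:unique}
M\le f\qquad\text{and}\qquad\deg_H v-U\le 2f.
\end{equation}
Fix $48$ neighbors of $v$ in $H$, and let $N$ be the set of those that lie in $S$. By (\ref{eq:unique}), at least $48-2f$ vertices of $N$ are unique. For $x\in N$, a color of $L(x)$ is \emph{available} if it is not blocked by the colors on $S\setminus\{x\}$. Let
\begin{itemize}
\item $\ell_x$ be the number of available colors of $x$,
\item $f_x$ be the number of colors of $L(v)$ not blocked by the colors on $S\setminus\{x\}$, and
\item $t_x$ be the number of free colors that are matched to an available color of $x$.
\end{itemize}
Note that $f_x=f$ if $x$ is unique and $f_x=f-1$ otherwise, and that $t_x\le\min(\ell_x,f)-1$. Grouping the colorings by their restriction to $S\setminus\{x\}$ and using the choice of $S$, we obtain
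\[
\E\Bigl[\frac1{\ell_x}\Bigr]\le\frac{Z(S\setminus\{x\})}{Z(S)}\le\frac12,
\qquad
\E\Bigl[\frac{f_x}{\ell_x}\Bigr]\le\frac{Z((S\setminus\{x\})\cup\{v\})}{Z(S)}\le 1.
\]
Since $|N|\le 48$, it follows that
\begin{equation}\label{eq:budget}
\E\Bigl[\sum_{x\in N}\frac{3(f_x+1)}{\ell_x}\Bigr]\le 216.
\end{equation}

We now define the weights. Let $k(0)=0$, $k(1)=6$, $k(j)=8$ for $2\le j\le 11$, and $k(j)=\max(0,30-2j)$ for $j\ge 12$. Let $g(1,j)=0$, and for $\ell\ge 2$ let
\[
g(\ell,j)=\frac{\max\bigl(0,\;k(j)-3(j+1)/\ell\bigr)}{\ell-1}.
\]
We bound the expectation of $Y=\sum_{x\in N}t_x\,g(\ell_x,f)$ from both sides.

\begin{claim}\label{cl:lower}
$\E[Y]\ge\E[k(f)(48-2f)]-216$.
\end{claim}
\begin{subproof}
Let $I_x$ be the indicator of the event that $x$ is unique. Condition on the colors on $S\setminus\{x\}$, which determine $\ell_x$ and $f_x$. If exactly $i$ available colors would make $x$ unique, then $I_x$ has expectation $i/\ell_x$ and $t_x=i-I_x$. So $(\ell_x-1)I_x-t_x$ has conditional expectation zero, and (\ref{eq:budget}) gives
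\[
\E\Bigl[\sum_{x\in N}\Bigl(\frac{3(f_x+1)}{\ell_x}+\bigl((\ell_x-1)I_x-t_x\bigr)g(\ell_x,f_x)\Bigr)\Bigr]\le 216.
\]
It suffices to show that the summand for $x$ is at least $k(f)I_x-t_x\,g(\ell_x,f)$. If $x$ is unique, this follows from the definition of $g$; for $\ell_x=1$ we use $k(f)\le 3(f+1)$.

If $x$ is not unique, we need $t_x\bigl(g(\ell_x,f-1)-g(\ell_x,f)\bigr)\le 3f/\ell_x$. We can assume $t_x\ge 1$, and so $\ell_x,f\ge 2$. Let $e=\max(0,k(f-1)-k(f))$. Then $e\le 2$, and $e=0$ if $f=2$. As $t_x/(\ell_x-1)\le\min(1,f/\ell_x)$, the left-hand side is at most
\[
\frac{t_x}{\ell_x-1}\Bigl(e+\frac3{\ell_x}\Bigr)\le\frac{ef+3}{\ell_x}\le\frac{3f}{\ell_x}.\qedhere
\]
\end{subproof}

Let $\gamma(2)=7/2$, and let $\gamma(j)=3k(j)^2/(32j)$ for all other $j\ge 1$. Let $\theta(j)=\frac8{15}j(j+1)$ for $j\le 15$, and $\theta(j)=0$ for $j\ge 16$.

\begin{claim}\label{cl:upper}
$\E[Y]\le\E[27(f-1)\gamma(f)+\theta(f)]$.
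\end{claim}
\begin{subproof}
We have $Y=0$ unless $2\le f\le 14$. For $2\le j\le 14$, we have $k(j)^2/\gamma(j)\le 32j/3$, and we check that $g(\ell,j)\le\gamma(j)$ for all integers $\ell\ge 2$. For $j=2,3,4$, this amounts to the inequalities
\[
(\ell-2)(7\ell-9)\ge 0,\qquad(\ell-2)(\ell-3)\ge 0,\qquad(\ell-3)(3\ell-10)\ge 0.
\]
For $j\ge 5$, it amounts to $3z^2-(3k(j)+32j)z+96j(j+1)\ge 0$ for $z=k(j)\ell$. The discriminant of this quadratic is at most $576+384j-128j^2<0$.

Fix $\varphi$ with $2\le f\le 14$. For a free color $c$, let $N_c$ be the set of vertices of $N$ that have an available color matched to $c$; they all satisfy $\ell_x\ge 2$. Then $Y=\sum_c\sum_{x\in N_c}g(\ell_x,f)$. Keep each $x\in N_c$ independently with probability $p_x=g(\ell_x,f)/\gamma(f)$. Since $\omega(H[N])\le 26$, we can apply Lemma~\ref{lem:density} to the kept set. Taking expectations gives $\sum_x p_x\le 27+\frac1{20}\sum_{xy}p_xp_y$, where $xy$ runs over the non-edges in $N_c$. Multiply by $\gamma(f)$, use $g(\ell,f)\le k(f)/(\ell-1)$, and sum over the $f-1$ free colors. We get
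\begin{equation}\label{eq:Y}
Y\le 27(f-1)\gamma(f)+\tfrac8{15}fQ,\qquad\text{where}\quad
Q=\sum_{c\text{ free}}\ \sum_{\substack{\text{non-edges}\\ xy\text{ in }N_c}}\frac1{(\ell_x-1)(\ell_y-1)}.
\end{equation}
Set $Q=0$ when $f=1$ or $f\ge 15$, so that the inequality in (\ref{eq:Y}) always holds.

Consider a term of $Q(\varphi)$, given by $c$ and $xy$. Recolor $x$ and $y$ with the colors matched to $c$. As $x$ and $y$ are non-adjacent, the result $\varphi'$ is a coloring of $H[S]$ with the same values of $\ell_x$ and $\ell_y$. One free color becomes blocked and at most two colors become free, so $f(\varphi)\le f(\varphi')+1$ and $f(\varphi')\le 15$. In $\varphi'$, the color $c$ is blocked exactly by $x$ and $y$. Thus the pair $(\varphi',c)$ determines $xy$, and it arises from at most $(\ell_x-1)(\ell_y-1)$ colorings $\varphi$. By (\ref{eq:unique}), each $\varphi'$ occurs with at most $f(\varphi')$ colors $c$. Therefore $\E[\frac8{15}fQ]\le\E[\theta(f)]$.
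\end{subproof}

Let $P(j)=k(j)(48-2j)-27(j-1)\gamma(j)-\theta(j)+29(j-3)$. The two claims and (\ref{eq:mean}) give $\E[P(f)]\le 216$. For $j\ge 16$ we have $P(j)=29(j-3)\ge 377$. The other values, rounded down, are as follows.
\[
\begin{array}{c|cccccccc}
j&1&2&3&4&5&6&7&8\\
P(j)&216.9&225.3&221.6&216.8&216.4&217.6&219.2&220.8\\\hline
j&9&10&11&12&13&14&15&\\
P(j)&222.0&222.5&222.3&238.2&243.5&237.5&220.0&
\end{array}
\]
Hence $P(f)>216$ always, which is a contradiction. So $H$ is reducible, contrary to Observation~\ref{obs:min}.
\end{proof}

\section{Clique decomposition}\label{sec:decomp}

Let $G^+$ be obtained from $G$ by adding a vertex $\star$ adjacent to all vertices of degree $\Delta-1$. From now on, neighbors are taken in $G^+$, and $\star$ stays uncolored forever. Each vertex of $G$ has exactly $\Delta$ neighbors, so (\ref{eq:book}) holds initially with no savings.

For $S\subseteq V(G^+)$, let $\cl(S)$ be obtained from $S\cup\{\star\}$ by repeatedly adding a vertex with at least three neighbors in the current set, for as long as possible. This process is known as $3$-neighbor bootstrap percolation. If $\cl(S)\ne V(G^+)$, then the remaining vertices induce a graph of minimum degree at least $\Delta-2\ge 48$, which contains a clique of size $28$ by Theorem~\ref{thm:clique}. Adding such cliques one at a time, we obtain a family $\KK$ of cliques of $G$, each of size at least $28$, with $\cl(\bigcup\KK)=V(G^+)$. Choose such a family with $|\KK|$ minimum, and subject to that with $\sum_{A\in\KK}|A|$ maximum.

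For $A\in\KK$, let $O_A=\cl(\bigcup(\KK\setminus\{A\}))$. We use the following terms.
\begin{itemize}
\item The \emph{core} of $A$ is $A^\circ=A\setminus O_A$. It is disjoint from all other cliques of $\KK$.
\item A vertex of $G$ that lies in no core and has at least eight neighbors in $A^\circ$ is a \emph{hub owned by $A$}. A hub may have several owners. Each vertex of $A\setminus A^\circ$ will be a hub.
\item The \emph{base} $W$ consists of $\star$, all hubs, and the vertices of all cores.
\item A neighbor of $w\in A^\circ$ is \emph{outer} if it is $\star$, or if it lies outside $A$ and has a non-neighbor in $A^\circ$.
\end{itemize}

\begin{lemma}\label{lem:structure}
Let $A\in\KK$ and $w\in A^\circ$. Then $|A^\circ|\ge 26$ and the following hold.
\begin{itemize}
\item[(a)] The vertex $w$ has at least two outer neighbors. Apart from $\star$, at most one of them has more than three neighbors in $A$.
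\item[(b)] At most one outer neighbor of $w$ is a hub owned by $A$, and at most two other outer neighbors of $w$ lie in $W$.
\item[(c)] A vertex of another core has at most two neighbors in $A$.
\end{itemize}
\end{lemma}
\begin{proof}
Any three vertices of $A$ generate all of $A$. So the minimality of $|\KK|$ gives $|A\cap O_A|\le 2$, and thus $|A^\circ|\ge 26$. Similarly, no clique of $G$ larger than $A$ contains three vertices of $A$, as it could replace $A$. By Lemma~\ref{lem:two}, at most one neighbor of $w$ in $V(G)\setminus A$ has more than three neighbors in $A$.

As $|A|\le\Delta-1$, the vertex $w$ has $\Delta-|A|+1\ge 2$ neighbors outside $A$. At most one of them is not outer. If there is such a neighbor, it is adjacent to all of $A^\circ$, so $A\ne A^\circ$ by the maximality of $A$. Then some vertex of $A\cap O_A$ has at least three neighbors outside $A$. Indeed, take a vertex of $A$ lying in another clique of $\KK$, or if there is none, the first vertex of $A$ added to $O_A$. Hence $|A|\le\Delta-2$, and $w$ still has two outer neighbors. This proves (a).

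The vertex $\star$, the other cores, and all hubs owned by other cliques lie in $O_A$. Since $w\notin O_A$, it has at most two neighbors there. This proves (b), and exchanging the roles of the cliques gives (c).
\end{proof}

Since $W\supseteq\bigcup\KK$, we can list the vertices outside $W$ as $x_1,\ldots,x_n$ so that each $x_i$ has three neighbors in $W\cup\{x_1,\ldots,x_{i-1}\}$. Fix three such neighbors and call them the \emph{supports} of $x_i$. Give $x_i$ the \emph{level} $i$, and give all vertices of $W$ the level $0$. Note that a neighbor of $w\in A^\circ$ is outer if it has positive level or lies in another core. Let $\lambda_1(w)\le\lambda_2(w)$ be the two smallest levels of outer neighbors of $w$, counted with multiplicity. Since no $x_i$ is a hub, Lemma~\ref{lem:structure}(a) gives the following.

\begin{observation}\label{obs:ties}
For $i>0$, at most seven vertices $w$ of a core satisfy $i\in\{\lambda_1(w),\lambda_2(w)\}$. At most three vertices of a core share a pair $(\lambda_1,\lambda_2)$ with $\lambda_1>0$.
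\end{observation}

\section{Coloring the decomposition}\label{sec:color}

We first color $x_n,\ldots,x_1$ together with a few selected core vertices, and then we finish the cliques one at a time. For an uncolored core vertex $v$, let $\gap(v)$ be $s(v)$ plus the number of uncolored outer neighbors of $v$. Non-outer neighbors contribute equally to all vertices of a core. So by (\ref{eq:book}), uncolored vertices $v$ and $z$ of the same core satisfy
\begin{equation}\label{eq:gap}
|L(v)|-|L(z)|=\gap(v)-\gap(z)\le\gap(v).
\end{equation}

\subsection{Transversal of the cores}

In each core $A^\circ$ we choose four disjoint parts $P_1,\ldots,P_4$.

\emph{Type I: at least two vertices of $A^\circ$ have $\lambda_1>0$.} List $A^\circ$ as $w_1,w_2,\ldots$ in lexicographically non-increasing order of $(\lambda_1,\lambda_2)$. Let $P_4=\{w_4,\ldots,w_9\}$. Sort $w_{10},\ldots,w_{26}$ by non-decreasing $\lambda_2$, and split them into consecutive parts $P_1$, $P_2$, $P_3$ of sizes $6$, $6$, $5$.

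\emph{Type II: at most one vertex of $A^\circ$ has $\lambda_1>0$.} We first \emph{reserve} at most two vertices of $A^\circ$ so that each hub that is owned by $A$ and has a non-neighbor in $A^\circ$ has a reserved non-neighbor. If some vertex has $\lambda_1>0$, we reserve just this vertex. Otherwise, if such a hub exists, we reserve a neighbor and a non-neighbor of one such hub; this suffices by Lemma~\ref{lem:structure}(b). Take $24$ unreserved vertices of $A^\circ$; they all have $\lambda_1=0$. Sort them by non-decreasing $\lambda_2$, and split them into consecutive parts $P_1,\ldots,P_4$ of size six.

For a vertex $w$ in a part, let $\Lambda(w)=\{\lambda_1(w)\}$ if the part has size five, and $\Lambda(w)=\{\lambda_1(w),\lambda_2(w)\}$ otherwise. The resources of $w$ are
\begin{itemize}
\item the edges from $w$ to other cores, and
\item the vertices $x_i$ with $0<i\in\Lambda(w)$ such that $w$ is a support of $x_i$.
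\end{itemize}
There are at most two such edges, and each leads to an outer neighbor of level $0$. So $w$ has at most two resources, and if it has two and lies in a part of size five, then both are edges. An edge is a resource of at most two vertices, and $x_i$ is a resource of at most three. By Corollary~\ref{cor:select}, we can \emph{select} vertices $p_1\in P_1,\ldots,p_4\in P_4$ in every core so that
\begin{itemize}
\item[(S1)] selected vertices in different cores are non-adjacent, and
\item[(S2)] each $x_i$ is a resource of at most one selected vertex.
\end{itemize}

\subsection{Coloring outside the base}

A \emph{state} consists of a partial coloring with recorded savings, a set of \emph{unfinished} cliques of $\KK$, and the following data for each unfinished clique $A$.
\begin{itemize}
\item Two vertices of $A^\circ$, called \emph{finalists}. They will be the last vertices of $A^\circ$ to be colored.
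\item A set of \emph{demands}. A demand is a pair $(v,x)$, where $v$ is a finalist of $A$ and the \emph{target} $x$ is an uncolored outer neighbor of $v$. It is \emph{external} if $x$ is neither $\star$ nor a hub owned by $A$. Each external demand has \emph{weight} $1$ or $2$.
\end{itemize}
A demand $(v,x)$ asks that $x$ either stay uncolored until $v$ is colored, or be traded for a saving. The \emph{credit} of a finalist is the number of its savings plus the number of its demands. Let $\col(A)$ be the number of colored vertices of $A^\circ$, and let $\wout(A)$ be the total weight of the external demands of $A$. The state is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] The uncolored vertices of $G$ are the hubs with an unfinished owner and some vertices in the cores of unfinished cliques, including their finalists and reserved vertices. No finalist is reserved or is a target.
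\item[(G2)] The finalists of each unfinished clique $A$ have credits $2$ and $1$. No two demands of $A$ share a target other than $\star$. At most one target of $A$ is a hub owned by $A$, and such a target has a reserved non-neighbor in $A^\circ$.
\item[(G3)] Each demand $(v,x)$ satisfies $\gap(v)\le 3$, and $\gap(v)\le 2$ if it has weight $1$.
\item[(G4)] Each unfinished clique $A$ satisfies $\col(A)+\wout(A)\le 4$. If it has $r\ge 1$ external demands, then also $\col(A)+r\le 3$.
\end{itemize}

\begin{lemma}\label{lem:start}
There is a good state in which all cliques of $\KK$ are unfinished.
\end{lemma}
\begin{proof}
We schedule \emph{moves} of the form ``$p$ saves $z$ at level $i$'', where $p$ is selected, $z$ lies in the same core, and $i\in\Lambda(p)$. Such a move colors $p$ by Observation~\ref{obs:save}(a) so that $z$ gains a saving. For $i=n,\ldots,0$, we perform the moves at level $i$, and then color $x_i$ if $i>0$. Moves of one clique at the same level are performed in the order listed below.

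Suppose that a support $p$ of $x_i$ is colored before $x_i$. Then $p$ is colored by a move at level at least $i$, so $i\in\Lambda(p)$ and $x_i$ is a resource of $p$. By (S2), two supports of $x_i$ are still uncolored at its turn, and so $x_i$ can be colored.

Let $r_i(w)$ be the number of outer neighbors of $w$ of level at most $i$. During the moves at level $i$ we have $\gap(z)\le r_i(z)+s(z)$, while (S1) gives $\gap(p)=r_i(p)+s(p)$. By (\ref{eq:gap}), a move is therefore possible if
\begin{equation}\label{eq:move}
r_i(p)+s(p)>r_i(z)+s(z).
\end{equation}
In both types, the six vertices of $P_2$ lie between $p_1$ and $p_3$ in the order by $\lambda_2$. So by Observation~\ref{obs:ties}, we have $\lambda_2(p_1)<\lambda_2(p_3)$ unless both are $0$. In Type II, the same holds for $p_2$ and $p_4$.

\emph{Type I.} By Observation~\ref{obs:ties}, both $\lambda_1(p_2)$ and $\lambda_1(p_3)$ are less than $\lambda_1(w_2)$, and the pair $(\lambda_1,\lambda_2)$ of $p_4$ is lexicographically smaller than that of $w_1$. We schedule these moves.
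\begin{enumerate}
\item $p_2$ saves $w_2$ at level $\lambda_1(p_2)$.
\item $p_4$ saves $w_1$, at level $\lambda_1(p_4)$ if $\lambda_1(p_4)<\lambda_1(w_1)$, and at level $\lambda_2(p_4)$ otherwise.
\item If $\lambda_2(p_1)\le\lambda_1(p_3)$, then $p_1$ saves $w_1$ at level $\lambda_2(p_1)$. Otherwise, $p_1$ saves $p_3$ at level $\lambda_2(p_1)$, and $p_3$ saves $w_1$ at level $\lambda_1(p_3)$.
\end{enumerate}
As $\lambda_1(p_3)\le\lambda_1(p_4)$, the first saving of $w_1$ comes from $p_4$. Each move giving a vertex its first saving has $r_i(p)>r_i(z)$ by the inequalities above. For the second saving of $w_1$, the left-hand side of (\ref{eq:move}) is at least $2$ and the right-hand side is $1$. The finalists are $w_1$ and $w_2$, and they make no demands.

\emph{Type II.} We distinguish three cases.
\begin{itemize}
\item[(i)] $\lambda_2(p_3)>0$. Then $p_1$ saves $p_3$ at level $\lambda_2(p_1)$, and $p_2$ saves $p_4$ at level $\lambda_2(p_2)$. The finalists are $p_3$ and $p_4$. The vertex $p_3$ demands its only outer neighbor in $W$.
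\item[(ii)] $\lambda_2(p_3)=0<\lambda_2(p_4)$. Then $p_2$ saves $p_4$ at level $0$. The finalists are $v=p_3$ and $p_4$.
\item[(iii)] $\lambda_2(p_4)=0$. There are no moves. By Lemma~\ref{lem:structure}(a), $p_4$ has an outer neighbor $x\in W$ that is $\star$ or has at most three neighbors in $A$. Choose $v\in\{p_1,p_2,p_3\}$, non-adjacent to $x$ if $x\ne\star$. The finalists are $v$ and $p_4$, and $p_4$ demands $x$.
\end{itemize}
All these moves have $r_i(p)\ge 2>r_i(z)$ and $s(z)=0$. In (ii) and (iii), the vertex $v$ demands two of its outer neighbors in $W$, including a hub owned by $A$ if there is one among them.

We check the resulting state. By (S1), no target is selected, so all targets are uncolored. No finalist is a target, since finalists of Type II are selected and those of Type I have no outer neighbor in $W$. Thus (G1) and (G2) hold. By Lemma~\ref{lem:structure}(b), a finalist $v$ with a demand has $\gap(v)\in\{2,3\}$. Give its external demands the weight $\gap(v)-1$, so that (G3) holds. If $v$ has two demands and $\gap(v)=3$, then one target is a hub owned by $A$. So the external demands of each finalist have total weight at most $2$. The pair $(\col(A),\wout(A))$ is therefore at most $(4,0)$ in Type I, and at most $(2,1)$, $(1,2)$, $(0,4)$ in cases (i), (ii), (iii). These cases have $1$, $2$, $3$ demands, respectively, and (G4) follows.
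\end{proof}

\subsection{Finishing a clique}

Consider a good state. For an unfinished clique $A$, let $T(A)$ consist of the uncolored vertices of $A^\circ$ and the hubs whose only unfinished owner is $A$. These sets are pairwise disjoint, and finishing $A$ means coloring $T(A)$. A demand of another clique \emph{enters} $A$ if its target lies in $T(A)$; such a demand is external. Let $j(A)$ be the number of demands entering $A$, and let $\win(A)$ be their total weight. Call $A$ a \emph{candidate} if $\win(A)\le\wout(A)$. By (G4), a candidate satisfies
\begin{equation}\label{eq:cand}
j(A)\le\win(A)\le 4-\col(A).
\end{equation}

For each candidate $A$ we fix a vertex $h\in A^\circ$. By (G2), $A$ itself has at most one demand $(v,u)$ with $u\in T(A)$, and then $u$ is a hub.
\begin{itemize}
\item If this demand exists and $\gap(v)\le 2$, we say that $A$ is \emph{paired}. Let $h\in A^\circ$ be an uncolored non-neighbor of $u$ that is not a finalist, and if possible not a target. A reserved vertex shows that there is a choice.
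\item If this demand exists and $\gap(v)=3$, let $h=v$.
\item Otherwise, let $h$ be either finalist of $A$.
\end{itemize}
A \emph{system of helpers} for $A$ assigns to each demand $(y,x)$ entering $A$ an uncolored vertex $z$ in the core containing $y$, so that
\begin{itemize}
\item[(H1)] $z$ is not a finalist, a reserved vertex, or a target;
\item[(H2)] $z$ is adjacent to neither $x$ nor $h$, and if $x=h$ (so that $A$ is paired), then $z$ is not adjacent to $u$; and
\item[(H3)] the helpers are distinct, and helpers in different cores are non-adjacent.
\end{itemize}

\begin{lemma}\label{lem:helpers}
In a good state with at least one unfinished clique, some candidate has a system of helpers.
\end{lemma}
\begin{proof}
Suppose not. For each candidate $A$, choose helpers greedily. This fails at a demand $(y,x)$ of some clique $B$, and we say that $B$ \emph{obstructs} $A$. Let $B$ have $r$ external demands, so $1\le r\le 3$, and let $j=j(A)$. Every vertex of $B^\circ$ is excluded, and the excluded vertices are
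\begin{itemize}
\item at most $3-r$ colored vertices, two finalists, and at most two reserved vertices;
\item at most $7+2-1=8$ vertices other than $y$ violating (H2), as this condition concerns one vertex of $A^\circ$ and one more vertex of $T(A)$, which is not a hub owned by $B$;
\item at most $2(j-1)$ vertices violating (H3), by Lemma~\ref{lem:structure}(c); and
\item at most $\win(B)$ targets.
\end{itemize}
Since $|B^\circ|\ge 26$, we get $\win(B)\ge 13+r-2j$. For $1\le r\le 3$ and $1\le j\le 4$, it follows that
\begin{equation}\label{eq:surplus}
\win(B)-\wout(B)\ge 9+r-2j>r(4-j)\ge 0.
\end{equation}
In particular, $B$ is not a candidate. It obstructs at most $r$ candidates, and each such $A$ has $\wout(A)-\win(A)\le 4-j(A)$. Apply (\ref{eq:surplus}) to the one with $j(A)$ smallest. We see that $\win-\wout$ has a positive sum over $B$ and the candidates it obstructs. Every other non-candidate also has $\win>\wout$. So the sum of $\win-\wout$ over all unfinished cliques is positive. This is impossible, since each external demand enters at most one clique.
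\end{proof}

\begin{lemma}\label{lem:finish}
Suppose that in a good state, a candidate $A$ has a system of helpers. Then we can color $T(A)$ and some of the helpers so as to obtain a good state in which $A$ is finished.
\end{lemma}
\begin{proof}
We first explain how to trade a target for a saving. Let $(y,x)$ be a demand, and let $z$ be an uncolored non-neighbor of $x$ in the core containing $y$. Enlarge the matching between the current lists of $y$ and $z$ to a maximal one. By (\ref{eq:gap}), at most $\gap(y)$ colors of $L(y)$ are unmatched. A color of $x$ \emph{suits} $(y,z)$ if it blocks none of them. All but at most $\gap(y)$ colors of $x$ do.

Suppose that $x$ receives such a color. If it blocks nothing in $L(y)$, then $y$ gains a saving. Otherwise it blocks a color matched to some $\beta\in L(z)$. Now $\beta$ is still in $L(z)$ and blocks nothing in $L(y)$, so we give $z$ the color $\beta$ and $y$ gains a saving. In both cases we delete the demand and say that it has been \emph{served}. Serving preserves the credit of $y$ and does not increase its gap. Several demands with the same target can be served together if the color of the target suits all of them and their vertices $z$ are pairwise non-adjacent. By (G2) and (H3), the helpers of demands with the same target are pairwise non-adjacent.

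Below, $\col(A)$, $\win(A)$, and $j(A)$ denote the values before we start. If $j_x$ entering demands have the target $x$, then by (G3) their gaps sum to at most $\win(A)+j_x$. The gaps of all entering demands sum to at most $\win(A)+j(A)\le 8$. By (\ref{eq:book}) and (\ref{eq:cand}), each hub $x\in T(A)$ initially satisfies
\begin{equation}\label{eq:hub}
|L(x)|\ge(8-\col(A))+j_x-1\ge\win(A)+j_x+3,
\end{equation}
where we count only its neighbors in $A^\circ$ and the finalists of other cliques that demand it.

\emph{Step 1: if $A$ is paired, we color $u$ and give $v$ a saving.}
Suppose first that $h$ is not a target. By (\ref{eq:hub}) and $\gap(v)\le 2$, some color of $u$ suits $(v,h)$ and also suits all entering demands on $u$ with their helpers. No helper is adjacent to $h$, so we can serve these demands and $(v,u)$ together.

Suppose now that $h$ is a target. By the choice of $h$, each uncolored non-neighbor of $u$ in $A^\circ$ is a target or the finalist other than $v$. So $u$ has at least $26-\col(A)-j(A)-1\ge 21$ uncolored neighbors, and $|L(u)|\ge 20$. Also $|L(h)|\ge 20$. We color $u$ and $h$ simultaneously, requiring their colors to suit all entering demands on them.

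A clique may have two such demands $(y_1,a_1)$ and $(y_2,a_2)$, where $\{a_1,a_2\}=\{u,h\}$, with helpers $z_1$ and $z_2$. If $y_1\ne y_2$, choose the indices so that $y_2$ has credit $1$. For each such clique, we also require the color of $a_2$ to suit $(y_2,z_1)$. So far, at most $16$ colors are excluded at $u$ and $h$ in total. We exclude at most two more by requiring the color of $u$ to suit $(v,h)$.

If a remaining color of $u$ blocks nothing at $v$, combine it with any remaining color of $h$. Otherwise, each remaining color of $u$ blocks the same color at $v$ as some color of $h$, and these colors of $h$ are distinct. Since $20>18$, one of them is not excluded. Either way, we color $u$ and $h$ as required so that $v$ gains a saving.

By (H2), this does not affect the lists of the helpers of demands on $u$ and $h$. By (H3), we can treat the demanding cliques separately. A clique with one demand on $\{u,h\}$ is served as usual. For a clique with two, let $c_i$ be the color of $y_i$ just blocked by $a_i$. If one of $c_1,c_2$ does not exist, or if $y_1=y_2$ and $c_1=c_2$, then one demand receives its saving without a helper, and we serve the other as usual. Otherwise, let $\beta_1\in L(z_1)$ be matched to $c_1$ at $y_1$, and let $\beta\in L(z_1)$ and $\beta_2\in L(z_2)$ be matched to $c_2$ at $y_2$.
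\begin{itemize}
\item If $\beta=\beta_1$, then giving $z_1$ this color serves both demands.
\item If $\beta_1$ does not block $\beta_2$, then using these two colors serves both demands.
\item Otherwise $\beta$ does not block $\beta_2$. We use these two colors, $y_2$ gains two savings, and we delete both demands. If $y_1=y_2$, the credits are unchanged. If not, $y_2$ now has credit $2$ and no demands, and $y_1$ has credit $1$.
\end{itemize}

\emph{Step 2: we color the remaining hubs and targets in $T(A)$.}
Take the hubs first, one at a time. In $A^\circ$, only $h$ may have been colored since we started, so the bound (\ref{eq:hub}) has dropped by at most one. Hence each hub can be colored so as to serve all demands entering $A$ at it. Then take the uncolored targets in $A^\circ$. At the turn of each, at least $26-\col(A)-j(A)\ge 22$ vertices of $A^\circ$ are uncolored. So its list has at least $20>8$ colors, and we can serve the demands on it.

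\emph{Step 3: we color the rest of $A^\circ$.}
The non-finalists go first, as they are adjacent to both finalists. Since no helper is a target, all targets of $A$ outside $T(A)$ are still uncolored. If $A$ had a demand $(v,u)$ with $u\in T(A)$, there are two cases. If $A$ is paired, then this demand was replaced by a saving. Otherwise we had $\gap(v)=3$ and $h=v$. The outer neighbors of $v$ other than $u$ lie outside $T(A)$ by Lemma~\ref{lem:structure}(b), and none is a helper by (H2). So $\gap(v)\ge 2$ still holds. In all cases, the gap of each finalist is at least its original credit. We can therefore color the finalist of credit $1$, and then the finalist of credit $2$.

It remains to check the other unfinished cliques. All demands entering $A$ were deleted, and the credits in each clique are still $2$ and $1$. Together with (H1), this gives (G1) and (G2). The gap of a finalist that still has a demand has not increased, so (G3) holds. Each clique lost at least as many external demands as it had helpers colored, so (G4) holds.
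\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the minimal counterexample fixed in Section~\ref{sec:forb}, with the family $\KK$ from Section~\ref{sec:decomp}. Lemma~\ref{lem:start} gives a good state. As long as some clique is unfinished, Lemmas~\ref{lem:helpers} and~\ref{lem:finish} give a good state with one unfinished clique fewer. Once all cliques are finished, every vertex of $G$ is colored by (G1). This contradicts the choice of $G$ and its correspondence assignment.
\end{proof}

\end{document}
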